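\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hel}{\mathsf{H}}
\newcommand{\Gcr}{\mathscr{G}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\vt}{\vartheta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumptions}

\begin{document}

\title{Strong posterior contraction rates for non-regular models\\ via Gaussian localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Posterior contraction rates (PCRs) in strong norms are usually derived from the Fisher information, and PCRs in weak norms from the prior mass of Kullback-Leibler neighborhoods. When the support of the observations moves with the parameter there is no Fisher information, and every Kullback-Leibler neighborhood may have prior mass zero. In this paper, we develop an approach to strong PCRs that needs neither. It applies to Mat\'ern priors in nonparametric regression with a log-concave likelihood, and it gives a local, non-asymptotic tail bound for the posterior error and its derivatives. For every log-concave error density, in every dimension and at every positive smoothness, a fixed Mat\'ern prior of matching regularity contracts at the minimax rate in all Sobolev norms $\mathrm W^{k,p}$ of lower order with $p<\infty$, without logarithmic loss. A rescaled prior attains the exact minimax rate in the supremum norm when the smoothness exceeds half the dimension. For Pareto and frontier models this holds at every smoothness, and adaptively. We also show that, with uniform errors, an oversmoothing prior can make the posterior diverge in the supremum norm. The proofs condition the posterior on an auxiliary Gaussian observation, and study the conditional mean as the solution of an elliptic equation with random obstacles.
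\end{abstract}

\section{Introduction}

A posterior contraction rate (PCR) is the radius of a ball around the true parameter that carries most of the posterior mass for large samples. The general theory of PCRs (Ghosal et al.\ \cite{GGV}, Shen and Wasserman \cite{SW}) descends from the consistency theorem of Schwartz \cite{Sch}. It combines tests with a lower bound on the prior mass of Kullback-Leibler neighborhoods, and it yields rates in distances comparable with the Hellinger distance. See Ghosal and van der Vaart \cite{GV} for a full account, and van der Vaart and van Zanten \cite{VZ} for Gaussian priors. Stronger norms, such as Sobolev norms and the supremum norm, call for other arguments. Dolera, Favaro and Mainini \cite{DFM} proposed to measure contraction by a Wasserstein distance, and to bound this distance through Laplace approximations and Poincar\'e inequalities for the posterior. Their estimates for both rest on the Fisher information.

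The first problem left open in \cite[Section 5]{DFM} is the treatment of non-regular models, whose support depends on the parameter, the Pareto family being the basic example. In finite dimension, Bayes procedures for such models have been understood since Ibragimov and Has'minskii \cite{IH}; see also \cite{GGS,CH}. In infinite dimension much less is known. The difficulty is already visible in the regression model
\begin{equation}\label{regression}
Y_i=\theta(U_i)+E_i,\qquad i=1,\dots,n,
\end{equation}
with errors $E_i$ uniform on $[-1,1]$. The posterior is then the prior conditioned on a random polyhedron, and the log-likelihood has no curvature. Moreover, the Kullback-Leibler divergence between any two distinct continuous parameters is infinite, so that even Schwartz's theorem does not apply to a Gaussian prior.

\subsection{Our contributions}

We obtain strong PCRs for Mat\'ern priors on the $d$-dimensional torus when the log-likelihood of an observation is concave in the value of the parameter. The log-likelihood may be non-smooth and may take the value $-\infty$. Theorem \ref{thm:main} is a local tail bound for general convex losses. Theorem \ref{thm:hellinger} shows that, in a well-specified model, its assumptions on the loss follow from bounds on the Hellinger distance alone.

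The principal consequence is Theorem \ref{thm:location}. Let the errors in \eqref{regression} have any log-concave density, and let $\Hel(t)$ be the Hellinger distance between this density and its translate by $t$. If the prior and the true function have smoothness $\alpha>0$, then the posterior contracts in $\mathrm W^{k,p}$, for all integers $0\le k<\alpha$ and all $p<\infty$, at the rate
\[
h_n^{\alpha-k},\qquad\text{where}\qquad n\,h_n^d\,\Hel^2(h_n^{\alpha})\asymp1 .
\]
This rate is minimax. The prior depends neither on $n$ nor on the error density, and the constants do not depend on the error density either. For exponential or uniform errors the rate is $n^{-(\alpha-k)/(\alpha+d)}$, which can be much faster than $n^{-1/2}$. With a rescaled prior we obtain the minimax rate in the supremum norm, including the logarithmic factor, at every smoothness above $d/2$.

For Pareto and frontier models the last restriction disappears. The result then extends to errors of unknown distribution, and an empirical Bayes choice of the scale adapts to the smoothness. Supports with two moving endpoints behave differently: with uniform errors, a prior that is too smooth can make the supremum norm of a posterior draw tend to infinity (Proposition \ref{prp:divergence}).

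\subsection{Related works}

The closest work is that of Reiss and Schmidt-Hieber \cite{RS1,RS2} on the support boundary of a Poisson point process, a model related to regression with one-sided errors \cite{MR}. In \cite{RS1} they obtain PCRs in $\mathrm L^1$, which there plays the role of the squared Hellinger distance, for Gaussian and wavelet priors. Their proof uses entropy bounds and the prior mass of functions lying below the true boundary. It does not give stronger norms, and the one-sided mass condition has no counterpart when both endpoints move. The paper \cite{RS2} studies compound Poisson and histogram priors. Frequentist rates under one-sided errors are due to Jirak et al.\ \cite{JMR}, among others. Relaxations of the Kullback-Leibler condition are studied in \cite{Bir,KZ,Kle}, while Baraud and Birg\'e \cite{BB} avoid it by replacing the posterior with another random measure. We know of no earlier PCR, in any norm, for a Gaussian process prior in \eqref{regression} with a compactly supported error density.

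For regular models, strong PCRs are available in \cite{GN11,Cas,HRS,YG,YBP}. Recently, Dolera, Favaro and Giordano \cite{DFG} refined the approach of \cite{DFM} to obtain minimax Sobolev rates for exponential families.

We keep the Wasserstein formulation of \cite{DFM}, but we do not use Wasserstein dynamics. Conditioning a measure on a noisy Gaussian observation of itself is Eldan's stochastic localization \cite{Eld}, in the interpretation of El Alaoui and Montanari \cite{EM}. Passing energy estimates from large scales to small scales is a standard method in homogenization (Avellaneda and Lin \cite{AL}, Armstrong and Smart \cite{AS}). The new ingredient that links the two is Lemma \ref{lm:force}.

\subsection{Organization of the paper}

Section \ref{sect:approach} introduces the setting and outlines our approach. Section \ref{sect:main} contains the main theorems. In Section \ref{sect:appl} we apply them to regression with log-concave errors, to Pareto and frontier models and to quantile regression. Section \ref{sect:discussion} lists some open problems. Proofs are collected in the appendix.

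\section{An approach to PCRs in non-regular models}\label{sect:approach}

We observe independent and identically distributed pairs $(U_i,Y_i)$, $i=1,\dots,n$, where $U_i$ has a density $\varpi$ on $\T:=\R^d/\Z^d$. The statistical model is a jointly measurable family of densities $\{f(\cdot\,|\,t)\}_{t\in\R}$ with respect to a $\sigma$-finite measure $\nu$. Under the parameter $\theta\in\mathrm C(\T)$, the conditional density of $Y_i$ is $f(\cdot\,|\,\theta(U_i))$. We put $\ell(y,t):=-\log f(y\,|\,t)$, and we assume throughout that $t\mapsto\ell(y,t)$ is convex and lower semicontinuous, with values in $(-\infty,+\infty]$. The prior is the periodic Mat\'ern process
\begin{equation}\label{prior}
\pi=\mathcal N\big(0,\tau^2(1-\Delta)^{-s}\big),\qquad \tau>0,\qquad \alpha:=s-d/2>0,
\end{equation}
whose paths have H\"older regularity of every order less than $\alpha$. The posterior is
\begin{equation}\label{posterior}
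\pi_n(\ud\theta)\propto\exp\Big\{-\sum_{i=1}^n\ell(Y_i,\theta(U_i))\Big\}\,\pi(\ud\theta).
\end{equation}
Unless otherwise stated, the observations need not follow the model. The target $\theta_0$ is a continuous function with $\ell(Y_i,\theta_0(U_i))<\infty$ almost surely.

To measure smoothness, we fix a compactly supported orthonormal wavelet basis of regularity larger than $2s+1$. We write $\psi_{j,l}$ for the wavelets at spatial scale $2^{-j}$, normalized to have supremum norm one. If $\theta=c_*+\sum_{j\ge0}\sum_lc_{j,l}\psi_{j,l}$, with periodic coefficients, we put
\[
\|\theta\|_\beta:=|c_*|\vee\sup_{j,l}2^{j\beta}|c_{j,l}|.
\]
This is the H\"older-Zygmund norm of order $\beta$ \cite[Chapter 4]{GN16}.

\begin{defi}
For an integer $0\le k<\alpha$ and $p\in[1,\infty]$, let $\mathcal W_2$ be the Wasserstein distance built on the norm of $\mathrm W^{k,p}(\T)$. We set
\[
\epsilon_n(k,p):=\E\big[\mathcal W_2(\pi_n;\delta_{\theta_0})\big]
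=\E\Big[\Big(\int\|\theta-\theta_0\|^2_{\mathrm W^{k,p}}\,\pi_n(\ud\theta)\Big)^{1/2}\Big].
\]
\end{defi}

As observed in \cite[Section 2]{DFM}, Markov's inequality makes $\epsilon_n(k,p)$ a PCR. That is, the posterior mass outside the ball of radius $M_n\epsilon_n(k,p)$ around $\theta_0$ vanishes in probability whenever $M_n\to\infty$. We bound $\epsilon_n(k,p)$ in four steps.

The first step is a choice of units. We fix a width $h=2^{-J}$, with $J\ge0$ an integer, and a height $\rho>0$, and we define
\begin{equation}\label{scales}
N:=\frac{\rho^2}{\tau^2h^{2\alpha}},\qquad \omega:=\frac{N}{nh^d}.
\end{equation}
We always assume $N\ge1$. The number $N$ is the cost, under the prior, of a bump of width $h$ and height $\rho$. The likelihood charges the same cost if each observation under the bump contributes $\omega$. We put
\[
L:=1/h,\qquad \T_L:=\R^d/L\Z^d,\qquad x_i:=U_i/h,\qquad \vt(x):=\theta(hx)/\rho,\qquad \vt_0(x):=\theta_0(hx)/\rho .
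\]
The prior of $\vt$ is $\mathcal N(0,(NA)^{-1})$ on $\T_L$, with $A:=(h^2-\Delta)^s$. The likelihood is proportional to $\exp\{-\sum_iV_i(X_i)\}$, where
\[
X_i:=(\vt-\vt_0)(x_i),\qquad V_i(t):=\ell(Y_i,\theta_0(U_i)+\rho t)-\ell(Y_i,\theta_0(U_i)).
\]
Each $V_i$ is convex, with $V_i(0)=0$. In this section we suppose that each $V_i$ is almost surely finite in a neighborhood of $0$, as will follow from Assumptions \ref{ass}. Since $\pi$ has full support in $\mathrm C(\T)$ and $V_i$ has an affine minorant, \eqref{posterior} is then well defined.

The second step supplies the curvature that the likelihood lacks. Given the data, we draw $\vt$ from the posterior and an independent white noise $W$ on $\T_L$, and we reveal $z:=\vt+N^{-1/2}W$. Let $\Gcr$ be the $\sigma$-algebra generated by the data and $z$, and set
\[
m:=\E[\vt\,|\,\Gcr],\qquad \zeta:=N^{-1/2}\,\E[W\,|\,\Gcr].
\]
Here and below, $B_r$ is the ball of radius $r$ around an arbitrary fixed point. The proof of the next lemma is in Appendix \ref{proof:localization}.

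\begin{lm}\label{lm:localization}
Let $0\le k<\alpha$ be an integer. There are constants $C$ and $\sigma$, depending only on $d,s,k$, such that:
\begin{enumerate}
\item[i)] $\P[\sup_{B_1}|\nabla^k(\vt-m)|>Ct]\le2e^{-Nt^2}$ for all $t>0$;
\item[ii)] $m\in\mathrm H^s(\T_L)$, and there are $\Gcr$-measurable real numbers $F_1,\dots,F_n$ with
\begin{equation}\label{equation}
Am+\frac1N\sum_{i=1}^nF_i\,\delta_{x_i}=\zeta\qquad\text{in }\mathrm H^{-s}(\T_L);
\end{equation}
\item[iii)] given $\Gcr$, the density of $X_i$ is proportional to $e^{-V_i}g_i$, where $g_i$ is smooth and positive, $(-\log g_i)''\ge\sigma^{-2}$ and $F_i=\E[g_i'(X_i)/g_i(X_i)\,|\,\Gcr]$.
\end{enumerate}
\end{lm}

Thus a posterior draw is close to $m$, and $m$ solves an elliptic equation. The number $F_i$ is the mean force exerted by the $i$-th observation. If $V_i$ is smooth, it equals $\E[V_i'(X_i)\,|\,\Gcr]$. In general, it includes the pressure of the obstacle $\{V_i=+\infty\}$.

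The third step deals with these forces. They depend on the whole sample and can be very large, so that we only look for a one-sided bound. Let
\[
S_i:=\sup_{|t|\le1}\{-V_i(t)\},\qquad D_i(t):=V_i(t)+V_i(-t)\in[0,+\infty],
\]
and define two truncated slopes and a defect by
\begin{equation}\label{slopes}
a_i^\pm:=\min\{V_i(\pm1),2\},\qquad b_i:=(S_i-2)_++\sum_{j\ge1}2^{-j}\min\{1,D_i(2j)\}.
\end{equation}
These three quantities depend on the $i$-th observation only. We write $w_\pm:=\max\{\pm w,0\}$. The proof of the next lemma is in Appendix \ref{proof:force}.

\begin{lm}\label{lm:force}
Let $t\in[-1,1]$ satisfy $V_i(t)\le1$, and put $w:=\E[X_i\,|\,\Gcr]-t$. Then, with $C$ depending only on $d$ and $s$,
\[
wF_i\ge a_i^+w_++a_i^-w_--Cb_i .
\]
\end{lm}

The fourth step is an energy estimate. We compare $m$ with an approximation $\vt^*\in\mathrm H^s(\T_L)$ of $\vt_0$ that avoids all the obstacles, and we test \eqref{equation} against a cut-off version of $m-\vt^*$. Lemma \ref{lm:force} replaces the forces by a sum of independent terms, whose mean controls the $\mathrm L^1$ norm of the test function. This control is linear, whereas the error due to the cut-off is quadratic. We therefore start from the whole torus, where there is no cut-off, and we descend through dyadic scales along which the quadratic error remains negligible.

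\section{Main results on PCRs}\label{sect:main}

We first state a theorem for general convex losses, and then a theorem for well-specified models.

\subsection{PCRs for general convex losses}

The assumptions say that, at height $\rho$, one observation carries an amount of information of order $\omega$.

\begin{assum}\label{ass}
There is $\Lambda\ge1$ such that, almost surely:
\begin{enumerate}
\item[i)] $1/\Lambda\le\varpi\le\Lambda$;
\item[ii)] $\E[a_1^\pm\,|\,U_1]\ge\omega/\Lambda$;
\item[iii)] $\E[\,|a_1^\pm|^{j+1}+b_1^j\,|\,U_1]\le\Lambda^j\,j!\,\omega$ for every integer $j\ge1$;
\item[iv)] $\P[V_1(t)\vee V_1(-t)>1\,|\,U_1]\le\Lambda\,\omega\,t^{1/\Lambda}$ for every $t\in(0,1]$.
\end{enumerate}
\end{assum}

The next theorem and its corollary are proved in Appendices \ref{proof:aux} and \ref{proof:main}.

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass} hold, and let $\|\theta_0\|_\beta\le\Lambda\rho h^{-\beta}$ for some $\beta\in(0,2s)$. Suppose that one of the following conditions is satisfied:
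\[
\text{(a) }\ \beta>s;\qquad\quad\text{(b) }\ \beta\ge\alpha\ \text{ and }\ N\le\Lambda;\qquad\quad\text{(c) }\ V_1(-1)\le1\ \text{ almost surely}.
\]
Let $0\le k<\alpha\wedge\beta$ be an integer. Then there are $C,c>0$, depending only on $d,s,\beta,k,\Lambda$, such that for every $u\in\T$ and $t\ge1$
\begin{equation}\label{tail}
\E\Big[\pi_n\Big(\sup_{|u'-u|\le h}|\nabla^k(\theta-\theta_0)(u')|>C\,t\,\rho h^{-k}\Big)\Big]\le C\exp\{-Nt^{c}\}.
\end{equation}
In case (c) with $k=0$, the constants are uniform for $\beta$ in compact subsets of $(0,2s)$.
\end{thm}

\begin{cor}\label{cor:main}
Under the hypotheses of Theorem \ref{thm:main}, for every $p<\infty$,
\[
\epsilon_n(k,p)\le C_p\,\rho h^{-k},\qquad
\epsilon_n(k,\infty)\le C\,\rho h^{-k}\Big(1+\frac{\log(1/h)}N\Big)^{1/c}.
\]
\end{cor}

We will take $N=1$ for integrated norms and $N=\log n$ for supremum norms. Conditions (a)--(c) give three ways to construct $\vt^*$. Under (a), the true function belongs to the Cameron-Martin space. Under (b), it can be approximated with extra resolution near the few obstacles that almost touch it. Under (c), the obstacles lie on one side only, and a smooth approximation can be shifted away from them. Proposition \ref{prp:divergence} shows that the theorem fails if none of the three is assumed.

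\subsection{PCRs for dominated models with a log-concave likelihood}

Let $\Hel^2(a,a'):=\int(\sqrt{f(y\,|\,a)}-\sqrt{f(y\,|\,a')})^2\nu(\ud y)$. The proof of the next theorem is in Appendix \ref{proof:hellinger}.

\begin{thm}\label{thm:hellinger}
Let the observations follow the model with parameter $\theta_0$, and let $1/\Lambda\le\varpi\le\Lambda$. Suppose that, for every $a$ in the range of $\theta_0$ and every $t\in\R$,
\begin{equation}\label{hellinger}
\Hel^2(a,a\pm\rho)\ge\omega/\Lambda,\qquad \Hel^2(a,a+\rho t)\le\Lambda\,\omega\,(|t|+t^2).
\end{equation}
Then Assumptions \ref{ass} hold, with a constant that depends only on $\Lambda$. Hence Theorem \ref{thm:main} and Corollary \ref{cor:main} hold with \eqref{hellinger} in place of Assumptions \ref{ass} ii)--iv).
\end{thm}

Condition \eqref{hellinger} does not require differentiability in quadratic mean, a common support, or a finite Kullback-Leibler divergence. We will see that it is automatic for log-concave location families, at the natural value of $\omega$.

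\section{Applications}\label{sect:appl}

Throughout this section, $1/\Lambda\le\varpi\le\Lambda$ and $0\le k<\alpha\wedge\beta$ is an integer.

\subsection{Regression with log-concave errors}

Consider \eqref{regression}, where the errors are independent of the covariates and have a log-concave density $f$, taken upper semicontinuous. Put
\[
\Hel^2(t):=\int_\R\big(\sqrt{f(y)}-\sqrt{f(y-t)}\big)^2\ud y .
\]
For $\beta>0$, let $h_{n,N}$ be the largest $h\in\{2^{-J}\}_{J\ge0}$ such that $nh^d\Hel^2(h^\beta)\le N$. We write $h_n:=h_{n,1}$ and $\bar h_n:=h_{n,\log n}$. The proof of the next theorem is in Appendix \ref{proof:location}.

\begin{thm}\label{thm:location}
Let $f$ be any log-concave density on $\R$, and let $B>0$, $1\le p<\infty$ and $0<\beta<2s$. The following statements hold for $n\ge n_0$.
\begin{enumerate}
\item[i)] If $\beta\ge\alpha$ and $\tau=h_n^{\beta-\alpha}$, then for every $\theta_0$ with $\|\theta_0\|_\beta\le B$
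\[
\epsilon_n(k,p)\le C\,h_n^{\beta-k},\qquad \epsilon_n(k,\infty)\le C\,h_n^{\beta-k}(\log n)^C .
\]
In particular, for $\beta=\alpha$ this holds for the fixed prior with $\tau=1$.
\item[ii)] If $\beta>s$ and $\tau=\bar h_n^{\beta-\alpha}/\sqrt{\log n}$, then $\epsilon_n(k,\infty)\le C\,\bar h_n^{\beta-k}$ for every $\theta_0$ with $\|\theta_0\|_\beta\le B$.
\item[iii)] Every estimator $\hat\theta$ satisfies
\[
\sup_{\|\theta_0\|_\beta\le B}\E\|\hat\theta-\theta_0\|_{\mathrm W^{k,p}}\ge c\,h_n^{\beta-k},\qquad
\sup_{\|\theta_0\|_\beta\le B}\E\|\hat\theta-\theta_0\|_{\mathrm W^{k,\infty}}\ge c\,\bar h_n^{\beta-k}.
\]
\end{enumerate}
The constants $C,c>0$ depend only on $d,s,\beta,k,p,B,\Lambda$. Only $n_0$ depends on $f$.
\end{thm}

Whenever $\beta>k+d/2$, there is a value of $s$ to which ii) applies. If $\Hel^2(t)\asymp t^\gamma$ as $t\downarrow0$, the rates in i) and ii) are
\begin{equation}\label{rates}
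n^{-\frac{\beta-k}{\gamma\beta+d}}\qquad\text{and}\qquad\Big(\frac{\log n}n\Big)^{\frac{\beta-k}{\gamma\beta+d}}.
\end{equation}
Here $\gamma=2$ if the Fisher information is finite, and $\gamma=1$ if $f$ has a jump, as for exponential, half-normal and uniform errors. Gamma and symmetric Beta errors with shape parameter $\gamma\in(1,2)$ give the intermediate exponents \cite[Chapters V and VI]{IH}. Borderline cases are covered as well. For the triangular density, $\Hel^2(t)\asymp t^2\log(1/t)$ and the rate in i) is $(n\log n)^{-(\beta-k)/(2\beta+d)}$. For uniform, Beta and triangular errors, every Kullback-Leibler neighborhood of $\theta_0$ reduces to $\{\theta_0\}$.

\subsection{Uniform errors and oversmoothing priors}

With two moving endpoints, two nearby observations can force a very steep slope on every function that is compatible with the data. A smooth prior continues this slope over a much longer distance. The next proposition, proved in Appendix \ref{proof:divergence}, shows that this can destroy consistency in the supremum norm. We have not optimized the exponents.

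\begin{prp}\label{prp:divergence}
In \eqref{regression}, let $d=1$ and $\varpi\equiv1$, and let the errors be uniform on $[-1,1]$. Let $\theta_0(u)=\sum_{j\ge0}2^{-j\beta}\cos(2^{j+1}\pi u)$ with $\beta=1/40$. If $\alpha\ge4$ and $0<\tau=\tau_n\le n^\alpha$, then for every $M>0$
\[
\pi_n(\|\theta\|_\infty\le M)\to0\qquad\text{in probability.}
\]
\end{prp}

The admissible scales include $\tau=1$. They also include $\tau=h_n^{\beta-\alpha}$, for which all the hypotheses of Theorem \ref{thm:main} other than (a)--(c) are satisfied.

\subsection{Pareto and frontier models}\label{sect:pareto}

Consider responses that are conditionally Pareto, with known tail index $\lambda$ and lower endpoint $e^{\theta(U_i)}$. Their logarithms follow \eqref{regression} with exponential errors, so that, up to a constant,
\begin{equation}\label{exploss}
\ell(y,t)=\lambda(y-t)\quad\text{if }t\le y,\qquad \ell(y,t)=+\infty\quad\text{if }t>y.
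\end{equation}
For this model we set $\gamma=1$. We also consider the frontier model, in which the errors in \eqref{regression} are positive, may depend on the covariates, and have an unknown distribution subject only to
\begin{equation}\label{frontier}
K^{-1}t^\gamma\le\P[E_1\le t\,|\,U_1]\le Kt^\gamma,\qquad 0<t\le1,
\end{equation}
for given $K\ge1$ and $\gamma>0$. In this case we use \eqref{exploss} as a working likelihood, with $\lambda=\rho^{\gamma-1}/K$. In both models, given $h$ and $N$, we choose
\begin{equation}\label{tuning}
\rho=\rho_h:=\Big(\frac N{nh^d}\Big)^{1/\gamma},\qquad\tau=\frac{\rho_h}{h^\alpha\sqrt N},
\end{equation}
so that \eqref{scales} holds with $\omega=\rho^\gamma$. We denote the resulting posterior by $\pi_{n,h}$. The remaining propositions are proved in Appendix \ref{proof:pareto}.

\begin{prp}\label{prp:pareto}
In the Pareto model or in the frontier model, let $0<\beta<2s$, $\|\theta_0\|_\beta\le B$ and $h\asymp(N/n)^{1/(\gamma\beta+d)}$. If $N=1$ and $p<\infty$, then $\epsilon_n(k,p)$ is bounded by a multiple of the first rate in \eqref{rates}, for large $n$. If $N=\log n$, then $\epsilon_n(k,\infty)$ is bounded by a multiple of the second.
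\end{prp}

Since one value of $s$ serves all $\beta<2s$, the smoothness can be learned by selecting $h$, in the manner of Lepski \cite{Lep}. Take $N=\log n$, and consider the grid of dyadic $h\le1$ with $\rho_h\le1/\log n$. Let $\hat h$ be the largest $h$ in the grid for which some $\bar\theta\in\mathrm C(\T)$ satisfies
\begin{equation}\label{lepski}
\pi_{n,h'}(\|\theta-\bar\theta\|_\infty>M\rho_{h'})\le1/n\qquad\text{for all $h'\le h$ in the grid.}
\end{equation}
If there is no such $h$, let $\hat h$ be the smallest element of the grid.

\begin{prp}\label{prp:adaptive}
Let $0<\beta_1<\beta_2<2s$. There is $M$ such that the following holds for every $B>0$, with some $C=C(B)$. Uniformly over $\beta\in[\beta_1,\beta_2]$ and $\|\theta_0\|_\beta\le B$, on an event whose probability tends to one,
\[
\pi_{n,\hat h}\Big(\|\theta-\theta_0\|_\infty>C(\log n/n)^{\beta/(\gamma\beta+d)}\Big)\le1/n .
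\]
\end{prp}

\subsection{Quantile regression}

Bayesian quantile regression at level $q\in(0,1)$ uses the asymmetric Laplace working likelihood \cite{YM}. Up to a constant, $\ell(y,t)=q(y-t)_++(1-q)(y-t)_-$. This likelihood is misspecified and not differentiable.

\begin{prp}\label{prp:quantile}
In \eqref{regression}, suppose that $\P[E_1\le0\,|\,U_1]=q$, and that $E_1$ has a conditional density lying between $1/K$ and $K$ on $[-1,1]$. With the choice \eqref{tuning} and $\gamma=2$, the conclusions of Propositions \ref{prp:pareto} and \ref{prp:adaptive} hold.
\end{prp}

\section{Discussion}\label{sect:discussion}

Our results determine the size of the posterior error, but not its shape. For $N=1$, Theorem \ref{thm:main} bounds all the local moments of the rescaled error $\vt-\vt_0$. When the error density has a jump, we expect this field to converge to a non-Gaussian field confined by a Poisson cloud of obstacles. Such a theorem would be an infinite-dimensional version of the limit theory of \cite{IH}, and it would settle the coverage of pointwise credible intervals. The main missing point is the uniqueness of the limit.

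Some questions on rates also remain. For general log-concave errors and $\beta\le d/2$, we obtain the supremum-norm rate only up to a power of $\log n$. For uniform errors, we do not know the exact rates in the range $\beta<\alpha$. It would also be useful to treat domains with a boundary, and to replace the selection rule \eqref{lepski} by a hierarchical prior.

Finally, convexity is used in both Lemma \ref{lm:localization} and Lemma \ref{lm:force}. Proposition \ref{prp:pareto} reaches unbounded error densities through a convex working likelihood. The posterior based on the true likelihood of such errors is outside the scope of our method.

\appendix

\section{Proofs}

The letters $C$ and $c$ denote positive constants that may change from line to line. They depend only on the quantities allowed in the statement being proved.

\subsection{Proof of Lemma \ref{lm:localization}}\label{proof:localization}

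Fix the data. The points $x_i$ are almost surely distinct. Under the prior, the Fourier coefficients of $(\vt,z)$ are independent Gaussian pairs, so that the law of $\vt$ given $z$ is
\[
\Gamma_z:=\mathcal N\big((A+1)^{-1}z,\,Q\big),\qquad Q:=N^{-1}(A+1)^{-1}.
\]
Passing from the prior to the posterior multiplies the joint law of $(\vt,z)$ by a function of $\vt$. Hence the law of $\vt$ given $\Gcr$ is proportional to $e^{-\sum_iV_i(X_i)}\Gamma_z(\ud\vt)$.

The field $Z\sim\mathcal N(0,(A+1)^{-1})$ is stationary. Its spectral measure gives mass $h^d(1+(h^2+|y|^2)^s)^{-1}$ to each $y\in2\pi h\Z^d$, so that its moments of any order in $[0,2\alpha)$ are bounded uniformly in $h\le1$. By Dudley's bound and Gaussian concentration \cite[Chapter 2]{GN16}, there are $\sigma,c>0$ with
\[
\E Z(x)^2\le\sigma^2,\qquad \E\exp\big\{c\sup\nolimits_{B_1}|\nabla^kZ|^2\big\}\le2 .
\]
Harg\'e's inequality \cite[Theorem 1.1]{Har} states the following. If a random vector $\xi$ has a log-concave density with respect to the law of a Gaussian vector $\xi'$, then $\E\,G(\xi-\E\xi)\le\E\,G(\xi'-\E\xi')$ for every convex $G$. We apply it, given $\Gcr$, to the vector formed by $X_1,\dots,X_n$ and finitely many values of $\nabla^k\vt$. By monotone convergence,
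\[
\E\big[\exp\{cN\sup\nolimits_{B_1}|\nabla^k(\vt-m)|^2\}\,\big|\,\Gcr\big]\le2,
\]
which proves i).

Under $\Gamma_z$, the vector $X=(X_1,\dots,X_n)$ has a non-degenerate Gaussian density $\varphi$, with mean $\bar X$ and covariance $\Sigma$, where $\Sigma_{ii}\le\sigma^2$. The reweighting does not change the law of $\vt$ given $X$, whose mean is
\[
(A+1)^{-1}z+\sum_i[\Sigma^{-1}(X-\bar X)]_i\,Q\delta_{x_i}.
\]
Put $F:=\Sigma^{-1}(\bar X-\E[X\,|\,\Gcr])=\E[\nabla\log\varphi(X)\,|\,\Gcr]$. Then $(A+1)m=z-N^{-1}\sum_iF_i\delta_{x_i}$. The right-hand side belongs to $\mathrm H^{-s}$, because $s>d/2$. Since $z-m=\zeta$, this proves ii).

Finally, let $g_i$ be the integral of $\varphi\prod_{j\ne i}e^{-V_j}$ over all the coordinates except the $i$-th. It is smooth and positive, and differentiation under the integral gives the formula for $F_i$. The function $y\mapsto\varphi(y)e^{y_i^2/(2\Sigma_{ii})}$ is log-concave on $\R^n$, and marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}. Hence $(-\log g_i)''\ge1/\Sigma_{ii}\ge\sigma^{-2}$. \qed

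\subsection{Proof of Lemma \ref{lm:force}}\label{proof:force}

We work conditionally on $\Gcr$, we drop the index $i$, and we write $\bar x:=\E X$. The case $w=0$ is trivial, and the reflection $x\mapsto-x$ exchanges the cases $w<0$ and $w>0$. So let $w>0$, and put $a:=a^+$. We must prove that $w(F-a)\ge-Cb$.

\emph{A decomposition of $V$.} The convex function $\tilde V(x):=V(x)-ax$ satisfies $\tilde V(1)\ge\tilde V(0)$, so that it is non-decreasing on $[1,\infty)$. If it is non-decreasing on $\R$, set $\Phi:=0$ and $\Psi:=\tilde V$. Otherwise it attains its minimum at some $r\le1$, and we set
\[
\Phi(x):=\tilde V(x\wedge r)-\tilde V(r),\qquad\Psi(x):=\tilde V(x\vee r).
\]
In both cases $\tilde V=\Phi+\Psi$, both terms are convex, $\Psi$ is non-decreasing, and $\Phi$ is non-increasing and vanishes on $[1,\infty)$.

Let $j\ge1$ and $D(2j)<\infty$. Convexity gives $a\le(V(2j)-V(j))/j$, and $V'\ge(V(-j)-V(-2j))/j$ on $[-j,1]$. Thus $-\Phi'\le D(2j)/j$ on $[-j,1]$, and
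\begin{equation}\label{Phi1}
\Phi(-j)\le2D(2j).
\end{equation}
If $\Phi(t)>0$, then $-1\le t<r\le1$ and $\Phi(t)=V(t)-V(r)+a(r-t)\le5+S$. Therefore
\begin{equation}\label{Phi2}
\Phi(t)\le\min\{2D(2),5+S\}\le Cb .
\end{equation}
By \eqref{Phi1} and \eqref{Phi2}, it suffices to prove that
\begin{equation}\label{onedim}
w(F-a)\ge-\Phi(t)-CT,\qquad T:=\sum_{j\ge1}2^{-j}\min\{1,\Phi(-j)\}.
\end{equation}

\emph{Reduction to smooth functions.} Replace $\Phi$ by its Moreau envelope $\inf_y\{\Phi(y)+(x-y)^2/(2\varepsilon)\}$, and do the same with $\Psi$. The envelopes are convex, have Lipschitz derivatives and the same monotonicity, and increase to $\Phi$ and $\Psi$ as $\varepsilon\downarrow0$. The envelope of $\Phi$ vanishes on $[1,\infty)$. Since $g$ is unimodal with Gaussian tails, both $g$ and $|g'|$ integrate every exponential function. By dominated convergence, the corresponding values of $\bar x$ and $F$ converge. The right-hand side of \eqref{onedim} is decreasing in $\Phi$. We may thus assume that $\Phi$ and $\Psi$ have Lipschitz derivatives.

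\emph{Proof of \eqref{onedim}.} Let $q=e^{-\psi}$ be the density of $X$, and let $\phi:=-\Phi'\ge0$. From $\E\psi'(X)=0$ we get
\[
F-a=\E[\Phi'(X)+\Psi'(X)]\ge-\E\phi(X).
\]
By convexity, $(X-t)\phi(X)\le\Phi(t)-\Phi(X)\le\Phi(t)$. Hence
\[
w(F-a)\ge-\Phi(t)-I,\qquad I:=\E[(\bar x-X)\phi(X)],
\]
and it remains to show that $I\le CT$. The function $\psi'+\phi$ is non-decreasing, so that its covariance with $X$ is non-negative. Since $\E[(X-\bar x)\psi'(X)]=1$, this gives $I\le1$.

The function $\psi(x)-x^2/(2\sigma^2)$ is convex. This implies the usual concentration bound $\P[|X-\bar x|>y]\le2e^{-y^2/(2\sigma^2)}$. It also implies that the mode $x_*$ of $q$ satisfies
\[
\E(X-x_*)^2\le\sigma^2\,\E[(X-x_*)\psi'(X)]=\sigma^2 .
\]
As $\bar x>t\ge-1$, we obtain $x_*\ge-1-\sigma$.

If $\Phi\equiv0$, then $I=0$. Otherwise, let $K<\infty$ be the number of integers $j\ge1$ with $\Phi(-j-1)\le1$, so that $T\ge2^{-K-2}$. If $K<\sigma+2$, then $I\le1\le CT$. Suppose that $K\ge\sigma+2$. We have $\phi\le\Phi(-j-1)$ on $[-j,\infty)$. Splitting $[-K,\infty)$ at the negative integers and using the concentration bound, we get
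\[
\E[(\bar x-X)\phi(X);\,X\ge-K]\le C\sum_{j=1}^K2^{-j}\Phi(-j-1)\le CT .
\]
For $x<-K$ we have $\phi(x)\le\phi(-K)+\psi'(-K)-\psi'(x)\le1-\psi'(x)$, because $-K\le x_*$. An integration by parts then gives
\[
\E[(\bar x-X)\phi(X);\,X<-K]\le\E[\bar x-X+1;\,X<-K]+(\bar x+K)\,q(-K).
\]
Since $q$ is non-decreasing on $[-K,-K+1]$, we have $q(-K)\le\P[X<-K+1]$. By the concentration bound, the right-hand side above is at most $C2^{-K}\le CT$. \qed

\subsection{Two auxiliary lemmas}\label{proof:aux}

Functions on $\T_L$ are identified with periodic functions on $\R^d$, and $R$ ranges over $\{1,2,4,\dots\}$. For a compactly supported $v\in\mathrm H^s(\R^d)$ we write $\|v\|^2:=\int_{\R^d}|A^{1/2}v|^2$. We define Hilbert spaces $\Hbb_R$ of test functions as follows.
\begin{itemize}
\item If $R\le L/8$, then $\Hbb_R$ consists of the functions in $\mathrm H^s(\R^d)$ supported in $O_R:=\overline{B_{2R}}$, with the norm $\|\cdot\|$. Since $O_R$ embeds in $\T_L$, these can also be used as test functions on $\T_L$.
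\item If $R>L/8$, then $O_R:=\T_L$ and $\Hbb_R:=\mathrm H^s(\T_L)$, with $\|v\|^2:=\int_{\T_L}|A^{1/2}v|^2$.
\end{itemize}
On functions supported in a fixed ball, the $\mathrm H^s$ norm is equivalent to the homogeneous seminorm. By scaling and the Sobolev embedding, we have in both cases
\begin{equation}\label{sobolev}
|O_R|\le CR^d,\qquad \sup|\nabla^kv|\le CR^{\alpha-k}\|v\|\qquad(v\in\Hbb_R,\ 0\le k<\alpha).
\end{equation}
For $\kappa>0$, the kernel of $(\kappa^2-\Delta)^s$ away from the origin is
\begin{equation}\label{kernel}
\frac1{\Gamma(-s)}\int_0^\infty e^{-\kappa^2t}(4\pi t)^{-d/2}e^{-|x|^2/(4t)}\frac{\ud t}{t^{1+s}}=O(|x|^{-d-2s}),
\end{equation}
uniformly in $\kappa$. It vanishes when $s$ is an integer.

We take the common center of the balls as the origin of coordinates. Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\chi_R:=\chi(\cdot/R)$.

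\begin{lm}\label{lm:cutoff}
For every $\eta>0$ there is $C_\eta$ such that, for all $w\in\mathrm H^s(\T_L)$ and $R\le L/8$,
\[
\langle Aw,\chi_R^2w\rangle\ge\frac12\|\chi_Rw\|^2-\eta\|\chi_{4R}w\|^2-\frac{C_\eta}{R^{d+2s}}\Big(\int_{\R^d}\frac{|w(x)|\,\ud x}{(1+|x|/R)^{d+2s}}\Big)^2 .
\]
\end{lm}

\begin{proof}
After a dilation we may take $R=1$ and $A=(\kappa^2-\Delta)^s$ with $\kappa\le1$. Put $v:=\chi_4w$, so that $\chi v=\chi w$. Then
\[
\langle Aw,\chi^2w\rangle=\|\chi w\|^2+\langle(\chi A-A\chi)v,\chi w\rangle+\langle A(w-v),\chi^2w\rangle .
\]
By \eqref{kernel}, the last term is at most $C\|\chi w\|\int|w|(1+|x|)^{-d-2s}$ in absolute value. Since $2s>1$, the symbol $\mathfrak a(y)=(\kappa^2+|y|^2)^s$ satisfies
\[
|\mathfrak a(y)-\mathfrak a(y')|\le C|y-y'|(1+|y|+|y'|)^{2s-1}\le C(1+|y-y'|)^{3s}(1+|y|)^s(1+|y'|)^{s-1}.
\]
The Fourier transform of $\chi$ decays rapidly. By Young's convolution inequality, the middle term is therefore at most $C\|\chi w\|\,\|v\|_{\mathrm H^{s-1}}$ in absolute value. Separating high and low frequencies gives $\|v\|_{\mathrm H^{s-1}}\le\eta'\|v\|+C_{\eta'}\|v\|_{\mathrm L^1}$ for every $\eta'>0$. The inequality $xy\le(x^2+y^2)/2$ completes the proof.
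\end{proof}

From now on we fix an exponent $\mu$ with
\begin{equation}\label{mu}
\max\{s,\beta-\alpha\}<\mu<s+d/2,
\end{equation}
which is possible because $\beta<2s$. Note that $d<2\mu<d+2s$.

\begin{lm}\label{lm:reference}
Under the hypotheses of Theorem \ref{thm:main}, there is a function $\vt^*\in\mathrm H^s(\T_L)$, depending on the data, such that:
\begin{enumerate}
\item[i)] the numbers $t_i:=(\vt^*-\vt_0)(x_i)$ satisfy $|t_i|\le1$ and $V_i(t_i)\le1$;
\item[ii)] $\sup|\nabla^k(\vt^*-\vt_0)|\le C$;
\item[iii)] for each $R$, with probability at least $1-e^{-NR^d}$, we have $|\langle A\vt^*,v\rangle|\le CR^\mu\|v\|$ for all $v\in\Hbb_R$.
\end{enumerate}
\end{lm}

\begin{proof}
In the rescaled variables,
\[
\vt_0=c_*+\sum_{j\ge-J}\sum_lc_{j,l}\psi_{j,l},\qquad|c_*|\le\Lambda L^\beta,\qquad|c_{j,l}|\le\Lambda2^{-j\beta}.
\]
There is $C_0$ such that any subseries involving only levels $\ge j$ is bounded by $y_j:=C_02^{-j\beta}$. Let $j_0$ be the least non-negative integer with $y_{j_0}\le1/2$.

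In case (a), we take $\vt^*:=\vt_0$. In case (c), we delete all the levels $j\ge j_0$ and subtract $1/2$. Then $t_i\in[-1,0]$, and i) follows by convexity.

In case (b), call $i$ active at a level $j\ge j_0$ if $V_i(y_j)\vee V_i(-y_j)>1$. By convexity, the active levels of $i$ form an interval $\{j_0,\dots,j_0+n_i-1\}$. By Assumptions \ref{ass} iv), for every integer $j\ge0$,
\begin{equation}\label{active}
\P[n_i>j\,|\,U_i]\le\Lambda\,\omega\,2^{-j\beta/\Lambda}.
\end{equation}
We obtain $\vt^*$ by keeping $c_*$, all the terms with $j<j_0$, and the terms with $j\ge j_0$ whose support contains a point $x_i$ that is active at level $j$. Almost surely, finitely many terms per period are kept. The deleted terms that do not vanish at $x_i$ have level at least $j_0+n_i$. Hence $|t_i|\le y_{j_0+n_i}$, and i) follows because $i$ is not active at that level.

In all cases, ii) follows from $\sum_{j\ge0}2^{j(k-\beta)}<\infty$. For iii) we use the standard wavelet estimates \cite[Chapter 4]{GN16}, which for series over levels $j\ge-J$ read
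\begin{equation}\label{wavelets}
\Big\|\sum c'_{j,l}\psi_{j,l}\Big\|^2\le C\sum2^{2j\alpha}|c'_{j,l}|^2,\qquad
\sup\Big|A\sum c'_{j,l}\psi_{j,l}\Big|\le C\sum_j2^{2js}\sup_l|c'_{j,l}| .
\end{equation}
Let $R\le L/8$. We split $\vt^*$ into three parts. The coarse part consists of the constant and the levels with $2^j\le1/R$. The near part consists of the other terms whose support meets $B_{4R}$. The far part is the remainder.

The far part is bounded by $CR^\beta$ and vanishes on $B_{4R}$. By \eqref{kernel} and \eqref{wavelets}, the images under $A$ of the coarse part and of the far part are bounded on $O_R$ by $CR^{\beta-2s}$. By \eqref{sobolev}, $\|v\|_{\mathrm L^1}\le CR^{d+\alpha}\|v\|$. These two parts therefore contribute at most $CR^{\beta-\alpha}\|v\|$ to $\langle A\vt^*,v\rangle$.

It remains to bound the squared norm of the near part by $CR^{2\mu}$. A complete level $j$ contributes at most $CR^d2^{2j(s-\beta)}$ to the first sum in \eqref{wavelets}. We sum this over $2^j>1/R$, with $j<j_0$ in cases (b) and (c). The result is at most
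\[
C\log(2R)\max\{R^d,R^{2(\beta-\alpha)}\}\le CR^{2\mu}.
\]
In case (b), each of the other terms contributes at most $\Lambda^2$, because $\beta\ge\alpha$ and $j\ge0$. Their number is at most $C\sum_{x_i\in B_{CR}}n_i$. By \eqref{active} and $nh^d\omega=N$,
\[
\E\exp\Big\{c\sum_{x_i\in B_{CR}}n_i\Big\}\le(1+Ch^dR^d\omega)^n\le e^{CNR^d}.
\]
With probability at least $1-e^{-NR^d}$, this number is thus at most $CNR^d\le C\Lambda R^d$.

If $R>L/8$, the same computation over one period bounds the squared norm of the whole series by $CR^{2\mu}$. The constant has squared norm at most $CL^{2(\beta-\alpha)}$, and iii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{proof:main}

We center the balls at $u/h$. Put $G_i(y):=a_i^+y_++a_i^-y_-$ and $\varepsilon:=2(\mu-s)\in(0,d)$.

\emph{Step 1: the good events.} We claim that for each $R$ there is an event $\Omega_R$, of probability at least $1-Ce^{-NR^\varepsilon}$, on which the following bounds hold for all $v\in\Hbb_R$:
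\begin{align}
\frac1N\sum_{x_i\in O_R}b_i&\le CR^d,\label{good1}\\
\frac1N\sum_iG_i(v(x_i))&\ge\Lambda^{-2}\int_{O_R}|v|-CR^\mu\|v\|,\label{good2}\\
|\langle\zeta-A\vt^*,v\rangle|&\le CR^\mu\|v\|.\label{good3}
\end{align}
We have $\P[x_i\in O_R]\le Ch^dR^d$. Hence Assumptions \ref{ass} iii) gives
\[
\E\exp\Big\{\frac1{2\Lambda}\sum_{x_i\in O_R}b_i\Big\}\le e^{CNR^d},
\]
and \eqref{good1} follows from Markov's inequality.

By Assumptions \ref{ass} i) and ii), the expectation of the left-hand side of \eqref{good2} is at least $\Lambda^{-2}\int|v|$. To control the fluctuations, let $\Xi$ be the supremum over $\|v\|\le1$ of
\[
\Big|\sum_i\big(a_i^+v(x_i)_+-\E[a_i^+v(x_i)_+]\big)\Big|.
\]
Let $K_x\in\Hbb_R$ represent the evaluation at $x$. By \eqref{sobolev}, $\|K_x\|\le CR^\alpha$, and $K_x=0$ outside $O_R$. Put $Z_i:=\varsigma_ia_i^+K_{x_i}$, where the $\varsigma_i$ are independent random signs. Symmetrization and the contraction principle for the $1$-Lipschitz map $y\mapsto y_+$ \cite[Lemma 6.3 and Theorem 4.12]{LT} give, for $y>0$,
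\[
\E\cosh(y\,\Xi/4)\le\E\cosh\Big(y\Big\|\sum_iZ_i\Big\|\Big)\le\prod_i\E\big[e^{y\|Z_i\|}-y\|Z_i\|\big].
\]
The second inequality is that of Pinelis and Sakhanenko \cite{PS}, valid for independent centered vectors in a Hilbert space. By Assumptions \ref{ass} iii), the product is at most $\exp\{Cy^2NR^{2\alpha+d}\}$ when $y\le cR^{-\alpha}$. We choose $y=cR^{-\alpha-(d-\varepsilon)/2}$. Markov's inequality then gives $\Xi\le CNR^\varepsilon/y\le CNR^\mu$, with probability at least $1-2e^{-NR^\varepsilon}$. The terms $a_i^-v(x_i)_-$ are treated in the same way. This proves \eqref{good2}.

Let $|\cdot|_*$ be the dual norm of $\Hbb_R$. Then
\[
\E|W|_*^2=\int_{O_R}\|K_x\|^2\,\ud x\le CR^{2s}.
\]
As $W$ is Gaussian, $\E\exp\{c|W|_*^2/R^{2s}\}\le2$. By Jensen's inequality, the same bound holds for its conditional expectation $\sqrt N\zeta$. Thus $|\zeta|_*\le CR^\mu$ with probability at least $1-2e^{-NR^\varepsilon}$. Together with Lemma \ref{lm:reference} iii), this proves \eqref{good3}.

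\emph{Step 2: the energy inequality.} Let $w:=m-\vt^*$. By \eqref{equation},
\[
Aw+\frac1N\sum_iF_i\delta_{x_i}=\zeta-A\vt^* .
\]
We test this equation against $v=\chi_R^2w$ if $R\le L/8$, and against $v=w$ otherwise. By Lemma \ref{lm:reference} i), Lemma \ref{lm:force} applies with $t=t_i$, and $\E[X_i\,|\,\Gcr]-t_i=w(x_i)$. Since $G_i$ is positively homogeneous, $F_iv(x_i)\ge G_i(v(x_i))-Cb_i$ for $x_i\in O_R$. Hence, on $\Omega_R$,
\begin{equation}\label{energy}
\langle Aw,v\rangle+\Lambda^{-2}\int_{O_R}|v|\le CR^\mu\|v\|+CR^d .
\end{equation}
For $R>L/8$, this gives
\begin{equation}\label{global}
\int_{\T_L}|A^{1/2}w|^2+\int_{\T_L}|w|\le CR^{2\mu}.
\end{equation}
For dyadic $r$, define $\mathcal E(r):=\|\chi_rw\|^2+\int_{B_r}|w|$. For $r\le L/8$ we have $\|\chi_r^2w\|\le C\|\chi_rw\|$. By \eqref{energy} and Lemma \ref{lm:cutoff}, on $\Omega_r$,
\begin{equation}\label{recursion}
\mathcal E(r)\le C_1r^{2\mu}+C_1\eta\,\mathcal E(4r)+\frac{C_\eta}{r^{d+2s}}\Big(\int_{\R^d}\frac{|w(x)|\,\ud x}{(1+|x|/r)^{d+2s}}\Big)^2,
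\end{equation}
where $C_1$ does not depend on $\eta$.

\emph{Step 3: descent through the scales.} We show that there are constants $K$ and $R_0\ge1$ with the following property. If $R_0\le R\le L/8$, then on $\bigcap_{r\ge R}\Omega_r$
\begin{equation}\label{induction}
\mathcal E(r)\le Kr^{2\mu}\qquad\text{for every dyadic }r\ge R.
\end{equation}
For $r\ge L/4$, periodicity and \eqref{global} on $\Omega_{L/4}$ give
\[
\mathcal E(r)\le C(r/L)^dL^{2\mu}\le C_2r^{2\mu}.
\]
Take $K:=\max\{C_2,3C_1\}$, and choose $\eta$ such that $C_1\eta\,4^{2\mu}=1/3$. Let $R\le r\le L/8$, and suppose that \eqref{induction} holds at all dyadic radii $\ge2r$. Since $2\mu<d+2s$, a sum over dyadic annuli bounds the integral in \eqref{recursion} by $CKr^{2\mu}$. Hence
\[
\mathcal E(r)\le Kr^{2\mu}\Big(\frac13+\frac13+C\,C_\eta K\,r^{2\mu-d-2s}\Big).
\]
The last exponent is negative. The bracket is therefore at most $1$ if $R_0$ is a sufficiently large constant, and \eqref{induction} follows by downward induction.

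\emph{Step 4: conclusion.} Let $R\ge R_0$. We use \eqref{induction} if $R\le L/8$, and \eqref{global} otherwise. By \eqref{sobolev}, $\sup_{B_1}|\nabla^kw|\le CR^{\alpha+\mu}$ outside an event of probability at most
\[
C\sum_{\text{dyadic }r\ge R}e^{-Nr^\varepsilon}\le Ce^{-NR^\varepsilon}.
\]
Given $t\ge1$, let $R$ be the least dyadic number not smaller than $R_0t^{1/(\alpha+\mu)}$. We write
\[
\vt-\vt_0=(\vt-m)+w+(\vt^*-\vt_0),
\]
and we bound the first and the last term by Lemma \ref{lm:localization} i) and Lemma \ref{lm:reference} ii). This yields
\[
\P\big[\sup\nolimits_{B_1}|\nabla^k(\vt-\vt_0)|>Ct\big]\le Ce^{-Nt^c},\qquad c:=\frac{\varepsilon}{\alpha+\mu}<2,
\]
which is \eqref{tail} in the rescaled variables. The smoothness $\beta$ enters only through \eqref{mu} and Lemma \ref{lm:reference}. In case (c) with $k=0$, the exponent $\mu$ and the constants of that lemma can be chosen uniformly on compact subsets of $(0,2s)$. The theorem is proved.

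For the corollary, we may assume $p\ge2$. By \eqref{tail}, for every $j\le k$ and $u\in\T$,
\[
\E\int|\nabla^j(\theta-\theta_0)(u)|^p\,\pi_n(\ud\theta)\le C_p(\rho h^{-j})^p .
\]
Integration in $u$ and Jensen's inequality give the first bound. For the second, we cover $\T$ by $Ch^{-d}$ balls of radius $h$, and we integrate the resulting tail bound $\min\{1,Ch^{-d}e^{-Nt^c}\}$. \qed

\subsection{Proof of Theorem \ref{thm:hellinger}}\label{proof:hellinger}

We condition on $U_1$, we drop the index, and we put $H_t^2:=\Hel^2(\theta_0(U),\theta_0(U)+\rho t)$. The variable $\Upsilon_t:=e^{-V(t)/2}$ is the square root of a likelihood ratio. Therefore
\begin{equation}\label{roots}
2\,\E[1-\Upsilon_t]=H_t^2,\qquad\E[(1-\Upsilon_t)^2]\le H_t^2 .
\end{equation}
Since $\min\{v,2\}\ge2(1-e^{-v/2})$ for all $v$, we get $\E a^\pm\ge H^2_{\pm1}\ge\omega/\Lambda$. This is ii). By Markov's inequality, $\P[V(t)>1]\le CH_t^2\le C\omega|t|$ for $|t|\le1$. This is iv).

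We turn to iii). If $V(\pm1)\ge0$, then $0\le a^\pm\le C(1-\Upsilon_{\pm1})\le C$. If $V(\pm1)<0$, we use the inequality $y^j\le j!\,(e^y-1)^2$, valid for $y\ge0$ and $j\ge2$, with $y=|a^\pm|/2$. By \eqref{roots}, $\E|a^\pm|^j\le C^jj!\,\omega$ for every $j\ge2$.

Next, $\min\{1,D(t)\}\le C(1-\Upsilon_t\Upsilon_{-t})$, and
\[
1-\Upsilon_t\Upsilon_{-t}=(1-\Upsilon_t)+(1-\Upsilon_{-t})-(1-\Upsilon_t)(1-\Upsilon_{-t}).
\]
By \eqref{roots}, the expectation of this quantity is at most $H_t^2+H_{-t}^2$. The series in \eqref{slopes} is therefore bounded by $1$ and has expectation at most $C\omega\sum_j2^{-j}j^2\le C\omega$.

Finally, $-V$ is concave and vanishes at $0$, so that $-V(yt)\ge-yV(t)$ for $y\in[0,1]$. If $S>2v>0$, it follows that $-V(t)>v$ for some $t=\pm2^{-j}$ with $j\ge0$. For $v\ge1$, \eqref{roots} and \eqref{hellinger} then give
\[
\P[S>2v]\le\sum_{j\ge0}\frac{H^2_{2^{-j}}+H^2_{-2^{-j}}}{(e^{v/2}-1)^2}\le C\omega e^{-v}.
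\]
Hence $\E b^j\le C^jj!\,\omega$ for every $j\ge1$, which completes the proof of iii). \qed

\subsection{Proof of Theorem \ref{thm:location}}\label{proof:location}

The affinity $\mathsf B(t):=1-\Hel^2(t)/2$ is even and continuous, and it is log-concave by Pr\'ekopa's theorem. In particular, $\Hel$ is non-decreasing on $[0,\infty)$. By the triangle inequality,
\begin{equation}\label{doubling}
\Hel(t\rho)\le2t\,\Hel(\rho)\qquad(t\ge1).
\end{equation}
If $\Hel^2(\rho)\le1$, log-concavity gives
\begin{equation}\label{affinity}
\mathsf B(t\rho)\ge\mathsf B(\rho)^t\ge e^{-t\Hel^2(\rho)}\qquad(0\le t\le1),
\end{equation}
and hence $\Hel^2(t\rho)\le2t\,\Hel^2(\rho)$ for $0\le t\le1$.

Let $N\in\{1,\log n\}$, $h=h_{n,N}$ and $\rho=h^\beta$. Since $h\to0$, we have $h<1$ and $\Hel^2(\rho)\le1$ for $n\ge n_0$. The maximality of $h$ and \eqref{doubling} give $cN\le nh^d\Hel^2(\rho)\le N$. Thus \eqref{hellinger} holds with a constant that does not depend on $f$, and $\log(1/h)\le C\log n$. The stated values of $\tau$ agree with \eqref{scales}. Statements i) and ii) now follow from Theorem \ref{thm:hellinger} and Corollary \ref{cor:main}, in cases (b) and (a) respectively.

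For iii), fix a non-zero smooth $\varphi$ with compact support in $(0,1)^d$ and $|\varphi|\le1$. Partition $\T$ into $M=h^{-d}$ cubes of side $h$, and consider the functions
\[
\theta_\iota(u)=c_0\rho\sum_{j}\iota_j\,\varphi(u/h-j),\qquad\iota\in\{0,1\}^M .
\]
They satisfy $\|\theta_\iota\|_\beta\le B$ if $c_0\le1$ is small. Let $\iota$ be uniformly distributed, and condition on the covariates. The cubes then give independent binary testing problems. At least $M/2$ cubes contain at most $2nh^d$ covariates. In each of them, by \eqref{affinity}, the affinity between the two hypotheses is at least $e^{-2c_0N}$. By Le Cam's inequality, the Bayes error probability in such a cube is at least $e^{-4c_0N}/4$.

An estimator $\hat\theta$ defines $\hat\iota_j$ as the value for which $\nabla^k\theta_\iota$ is closer to $\nabla^k\hat\theta$ in $\mathrm L^1$ of the $j$-th cube. If $\hat\iota_j\ne\iota_j$, the $\mathrm L^1$ error on that cube is at least $c\rho h^{d-k}$. For $N=1$, the expected number of wrong coordinates is at least $cM$, and the first bound follows.

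For $N=\log n$, independence shows that the probability that all the coordinates are right is at most $\exp\{-Mn^{-4c_0}/8\}$. By \eqref{doubling}, $\Hel^2(\rho)\ge\rho^2\Hel^2(1)/4$, so that $M\ge n^{d/(2d+4\beta)}$ for $n\ge n_0$. If $c_0$ is small, depending on $d$ and $\beta$, this probability tends to zero. One wrong coordinate forces an error of at least $c\rho h^{-k}$ in $\mathrm W^{k,\infty}$, and the second bound follows. \qed

\subsection{Proof of Proposition \ref{prp:divergence}}\label{proof:divergence}

The posterior is the prior conditioned on the closed convex set
\[
\mathcal K:=\{\theta:\ |Y_i-\theta(U_i)|\le1\text{ for all }i\}.
\]

We first show that all the elements of $\mathcal K$ are steep. For $0<t\le1/4$ we have $\sup_u|\theta_0(u+t)-\theta_0(u)|\le Ct^\beta$. By Parseval's identity,
\[
\int_\T|\theta_0(u+t)-\theta_0(u)|^2\ud u=2\sum_j2^{-2j\beta}\sin^2(2^j\pi t)\ge ct^{2\beta}.
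\]
The increment thus exceeds $ct^\beta$ in absolute value on a set of measure at least $c$. Put $r:=n^{-1.9}$. For a small constant $c_1$, let $Z$ count the pairs $(i,j)$ such that
\[
|U_i-U_j|\le r,\qquad\theta_0(U_i)-\theta_0(U_j)\ge3c_1r^\beta,\qquad E_i\ge1-c_1r^\beta,\qquad E_j\le-1+c_1r^\beta .
\]
Then $\E Z\ge cn^2r^{1+2\beta}=cn^{0.005}$, and $\mathrm{Var}\,Z\le\E Z+Cn^3r^2=\E Z+o(1)$. Hence $Z\ge1$ with probability tending to one. For such a pair, every $\theta\in\mathcal K$ satisfies $\theta(U_i)-\theta(U_j)\ge c_1r^\beta$. Every $\theta\in\mathcal K\cap\mathrm H^s$ therefore has $\|\theta'\|_\infty\ge cn^{1.85}$. The interpolation inequality $\|\theta'\|_\infty\le C\|\theta\|_\infty^{1-1/\alpha}\|\theta\|_{\mathrm H^s}^{1/\alpha}$ gives
\[
\|\theta\|^2_{\mathrm H^s}\ge c_Mn^{3.7\alpha}\qquad\text{on }\ \mathcal K_M:=\mathcal K\cap\{\|\theta\|_\infty\le M\}.
\]
We separate the closed convex set $\mathcal K_M$ from a Cameron-Martin ball by a hyperplane. The Gaussian tail bound then gives
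\begin{equation}\label{upperK}
\pi(\mathcal K_M)\le\exp\{-c_Mn^{3.7\alpha}/(2\tau^2)\}.
\end{equation}

We now bound $\pi(\mathcal K)$ from below. Put $y:=n^{-1.6}$. With probability tending to one, no interval of length $2y$ contains three covariates, all the spacings exceed $n^{-2.05}$, and $\max_i|E_i|\le1-n^{-2}$. The covariates then form groups of one or two points, of diameter at most $y$ and at mutual distance larger than $y$. On each group we interpolate $\theta_0$ by an affine function, whose slope is at most $Cn^2$. We multiply it by a smooth cut-off at scale $y$, equal to $1$ on the group and supported within distance $y/2$ of its convex hull. The sum $\theta^*$ of these functions interpolates $\theta_0$ at all the covariates, and
\[
\|\theta^*\|^2_{\mathrm H^s}\le Cn(1+n^2y)^2y^{1-2s}\le Cn^{1.8+3.2\alpha}.
\]
The first bound is immediate for integer $s$, and it follows by interpolation in general.

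The set $\mathcal K$ contains the ball of radius $n^{-2}$ around $\theta^*$ in the supremum norm. We use the Cameron-Martin formula and the small ball estimate $\pi(\|\theta\|_\infty\le\tau\varepsilon)\ge\exp\{-C\varepsilon^{-1/\alpha}\}$ \cite{LL}, with $\varepsilon=n^{-2-\alpha}$. They give
\[
\pi(\mathcal K)\ge\exp\{-Cn^{1.8+3.2\alpha}/\tau^2-Cn^{1+2/\alpha}\}.
\]
Since $\alpha\ge4$, we have $1.8+3.2\alpha<3.7\alpha$. Dividing \eqref{upperK} by this bound and using $\tau\le n^\alpha$, we obtain, for large $n$,
\[
\pi_n(\|\theta\|_\infty\le M)\le\exp\{-c_Mn^{1.7\alpha}/4+Cn^{3/2}\},
\]
which tends to zero. \qed

\subsection{Proof of Propositions \ref{prp:pareto}, \ref{prp:adaptive} and \ref{prp:quantile}}\label{proof:pareto}

We check Assumptions \ref{ass} and condition (c) in each model, for $\omega=\rho^\gamma$ and $\rho$ small.

In the Pareto model, $\Hel^2(a,a+t)=2(1-e^{-\lambda|t|/2})$ and $V(-1)=\lambda\rho\le1$. Thus \eqref{hellinger} and (c) hold, and Theorem \ref{thm:hellinger} applies.

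In the frontier model, $V(t)=-\omega t/K$ if $\rho t\le E$, and $V(t)=+\infty$ otherwise. Hence $a^-=V(-1)=\omega/K$ and $S\le1$. Moreover, $a^+=2$ if $E<\rho$, and $a^+=-\omega/K$ otherwise. By \eqref{frontier}, $\E[a^+\,|\,U]\ge\omega/K$. For $t>0$ we have $D(t)=0$ and $V(t)\le0$, except on an event of conditional probability at most $K\omega t^\gamma$. This gives iii) and iv).

In quantile regression, $|V(t)|\le\rho|t|$. This gives (c), iv), the moment bounds for $a^\pm$, and $S\le1$. Moreover,
\[
\E[a^\pm\,|\,U]=\int_0^{\pm\rho}\big(\P[E\le y\,|\,U]-q\big)\,\ud y\ge\frac{\rho^2}{2K}.
\]
Finally, $D(t)=(\rho t-|E|)_+$ for $t>0$, so that $\E[\min\{1,D(t)\}\,|\,U]\le K\rho^2t^2$. This completes iii).

If $h\asymp(N/n)^{1/(\gamma\beta+d)}$, then $\rho_h\asymp h^\beta$. Corollary \ref{cor:main} gives the rates \eqref{rates} in all three models.

It remains to prove adaptation. Let $h_*$ be the largest element of the grid with $Bh_*^\beta\le\rho_{h_*}$. It exists for large $n$, and $\rho_{h_*}\asymp(\log n/n)^{\beta/(\gamma\beta+d)}$. The map $h\mapsto\rho_h$ is decreasing. Hence Theorem \ref{thm:main} applies to every $h\le h_*$ in the grid, with constants that depend neither on $B$ nor on $\beta\in[\beta_1,\beta_2]$. We take $t^c=5$ in \eqref{tail} and cover $\T$ by $Ch^{-d}\le Cn$ balls. This gives a constant $M$ such that, for large $n$,
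\[
\E\big[\pi_{n,h}(\|\theta-\theta_0\|_\infty>M\rho_h)\big]\le n^{-3}\qquad(h\le h_*).
\]
The grid has $O(\log n)$ elements. By Markov's inequality, with probability tending to one, \eqref{lepski} holds for $h=h_*$ and $\bar\theta=\theta_0$. On this event $\hat h\ge h_*$. Let $\bar\theta$ satisfy \eqref{lepski} for $\hat h$. The balls of radius $M\rho_{h_*}$ around $\bar\theta$ and $\theta_0$ both have $\pi_{n,h_*}$-mass larger than $1/2$. They intersect, so that $\|\bar\theta-\theta_0\|_\infty\le2M\rho_{h_*}$. Since $\rho_{\hat h}\le\rho_{h_*}$, we conclude that $\pi_{n,\hat h}(\|\theta-\theta_0\|_\infty>3M\rho_{h_*})\le1/n$. \qed

\end{document}
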